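\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\numberwithin{equation}{section}
\def\C{\mathbb C}\def\Q{\mathbb Q}\def\R{\mathbb R}\def\Z{\mathbb Z}
\def\OO{\mathcal O}\def\XX{\mathcal X}\def\e{\varepsilon}
\def\INTE{K_2^T(E)_{\mathrm{int}}}

\begin{document}

\title[The range of Bloch's construction]{$K_2$ of families of elliptic curves over non-Abelian fields: the exact range of Bloch's construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct families of elliptic curves over non-Abelian fields of degree $d=5,6,8,9,10,16$ and $18$, with $d$ linearly independent integral elements in $K_2$ supported on rational torsion points. Such families were known for $d\le4$. We also prove that in every other degree only finitely many $j$-invariants carry that many elements of this kind.
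\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be an elliptic curve over a number field $F$. Write $K_2^T(E)\subset K_2(F(E))$ for the kernel of the tame symbol on $E$, and $\INTE$ for the kernel of the tame symbol on a regular proper model over $\OO_F$. Beilinson's conjectures \cite{Be85}, which grew out of Bloch's work \cite{Bl}, predict that $\INTE$ has rank $[F:\Q]$.

The most explicit source of elements is a construction of Bloch. Let $P\in E(F)$ have order $N$, and let $f_s$ be a function with divisor $N(sP)-N(O)$. Then
\[
S_{P,s}=\sum_{k\in\Z/N,\ k\ne0,s}\Bigl\{\frac{f_s}{f_s(kP)},\frac{f_k}{f_k(sP)}\Bigr\}\qquad(1\le s\le N-1)
\]
lies in $K_2^T(E)$. At most $\lfloor\frac{N-1}2\rfloor$ of these elements are independent. For $N=7,8,10$, Brunault, de Jeu, Liu and Rodriguez Villegas \cite[\S4.4]{BJLR} found families over fields of exactly this degree ($3$ or $4$), mostly non-Abelian, in which the $\gcd(2,N)S_{P,s}$ are integral and span a group of the predicted rank.

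In this article we find all $N$ for which this can be done, and all degrees that can be reached with rational torsion points. Here is a first example beyond degree~$4$.

\begin{theorem}\label{sample}
Let $a\in\Z$, let $u$ be a root of $X^3+aX^2-(a+1)X+1$, and let $w$ be a root of $X^2+(1+u^2-u^3)X+u(1-u)$. Over $F=\Q(u,w)$ consider
\[
E:\ y^2+(1-g)xy-fy=x^3-fx^2,\qquad g=\frac{uw(1+w+uw)}{1+w},\quad f=(1+uw)g .
\]
For $|a|\gg0$ the field $F$ is totally real, non-Abelian and of degree $6$, the point $P=(0,0)$ has order $13$, and $S_{P,1},\dots,S_{P,6}$ are linearly independent elements of $\INTE$.
\end{theorem}

The next theorem gives the whole range of $N$. We write $B_k(x)$ for the $k$th Bernoulli polynomial evaluated at the fractional part of $x$.

\begin{theorem}\label{thmN}
Let $N\ge4$ and $d=\lfloor\frac{N-1}2\rfloor$. Consider the pairs $(E,P)$ over fields of degree $d$, with $P$ of order $N$, such that each $S_{P,s}$ has a positive multiple in $\INTE$. They have infinitely many $j$-invariants if and only if
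\[
N\in\{4,5,6,7,8,10,13,14,17,34\}.
\]
For $N=13,14,17,34$, where $d=6,6,8,16$, there is a function $h\in\Q(X_1(N))$ with the following properties. For every integer $a$ with $|a|\gg0$, the fibre $h=a$ is a pair $(E,P)$ over a totally real non-Abelian field of degree $d$, and all $\gcd(2,N)S_{P,s}$ lie in $\INTE$. The Beilinson regulator $R(a)$ of $S_{P,1},\dots,S_{P,d}$ satisfies
\[
\lim_{|a|\to\infty}\frac{R(a)}{\log^d|a|}=\left|\det\Bigl(\frac{N^4}{3\gcd(N,k)}B_3\Bigl(\frac{sk}N\Bigr)\Bigr)_{1\le s,k\le d}\right|\ne0 .
\]
\end{theorem}

One may also use non-cyclic torsion, and ask only that enough linear combinations be integral. Let $\mathcal B(E)\subset K_2^T(E)\otimes\Q$ consist of the elements that can be written with symbols of functions whose zeros and poles lie in $E(F)_{\mathrm{tors}}$.

\begin{theorem}\label{thmd}
The elliptic curves $E$ over fields of degree $d$ for which $\mathcal B(E)$ contains $d$ linearly independent elements of $\INTE\otimes\Q$ have infinitely many $j$-invariants if and only if
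\[
d\in\{1,2,3,4,5,6,8,9,10,16,18\}.
\]
For each $d\ge3$ in this list one can take the fields totally real and non-Abelian, and the Beilinson regulator of the $d$ elements non-zero.
\end{theorem}

So the construction does not extend to every degree. It fails first in degree $7$ and succeeds last in degree $18$. The negative statements concern only $\mathcal B(E)$, and they are ineffective because they rest on Roth's theorem. We prove no upper bound for the rank of $\INTE$ and no formula for $L(E,2)$. In some of our families $j$ generates a proper subfield of $F$; for $d=18$ it is rational.

The closest earlier work is \cite{BJLR}, which also suggests studying points of order $13$, $16$ and $25$ over Lecacheux's fields (see \cite{Le}). Families over real quadratic fields are in \cite{LJ}. The theorems of Beilinson \cite{Be86} and Brunault \cite{Br} concern Abelian fields. That of Deninger \cite{De} covers some non-Abelian fields, but needs complex multiplication, which allows only finitely many $j$-invariants in each degree.

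We use the integrality criterion of Schappacher and Scholl \cite{SS}; for a formulation in terms of cusps see \cite{GHLL}. For prime $N$ it is close to a condition on Tamagawa numbers studied by Lorenzini \cite{Lo}, who relates that condition to exceptional units, as happens in Theorem~\ref{sample}. Section~\ref{indep} is a version of Runge's method on modular curves \cite{BP}. Our problem lies exactly where Runge's inequality becomes an equality, and we show that there it reduces to linear algebra with cusp forms of weight two.

Section~\ref{elements} describes the integral part of $\mathcal B(E)$. Section~\ref{indep} proves linear independence and Theorem~\ref{sample}. Section~\ref{families} relates infinite families to functions with simple poles at cusps, and Section~\ref{polar} determines where such functions can exist. Section~\ref{end} constructs the families and completes the proofs.

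\section{Bloch's elements and their integrality}\label{elements}

Let $A\subset E(F)$ be a finite subgroup of exponent $N$. Define $\mathcal B(E,A)$ like $\mathcal B(E)$, with zeros and poles in $A$. We call an element \emph{integral} if it lies in $\INTE\otimes\Q$. The material of this section is essentially known; compare \cite{GL,SS}.

\subsection{The elements}
Let $\Q[A]^-$ be the quotient of $\Q[A]$ by all $(P)+(-P)$, and let $\diamond$ be the bilinear operation with $(P)\diamond(Q)=(P-Q)$.

\begin{lemma}\label{Phi}
There is a surjective linear map $\Phi\colon\Q[A]^-\to\mathcal B(E,A)$ with the following properties.
\begin{enumerate}
\item If $\alpha=\sum r_i\{f_i,g_i\}\in K_2^T(E)\otimes\Q$ has all divisors supported in $A$, then $\alpha=\Phi(\beta)$ for $\beta=\sum r_i(f_i)\diamond(g_i)$. Every $\beta$ arises in this way.
\item If $p$ is prime, $E[p]\subset A$ and $P\in A$, then $\Phi$ kills $\delta_P=(pP)-p\sum_{R\in E[p]}(P+R)$.
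\end{enumerate}
\end{lemma}

\begin{proof}
As $K_2$ of a number field is torsion, correspondences act on $K_2^T(E)\otimes\Q$ through $\operatorname{End}(E)$. So translations act trivially and $[p]^*$ acts as $p$.

Let $u_P\in F(E)^\times\otimes\Q$ have divisor $(P)-|A|^{-1}\sum_{R\in A}(R)$, normalised so that the product of its translates by $A$ is trivial. Translations by $A$ permute the $u_P$. Put
\[
\Phi((P))=|A|^{-1}\sum_{R\in A}\{u_{P+R},u_R\}.
\]
This is odd in $P$, and its image under $\diamond$ is $(P)$. Its tame symbols at the points of $A$ are all equal, hence trivial by Weil reciprocity. An element $\alpha$ as in (1) equals the average of its translates. Write each $f_i,g_i$ as a constant times a product of powers of the $u_P$. Averaging kills symbols with a constant entry and sends $\{u_P,u_Q\}$ to $\Phi((P-Q))$. This proves (1).

By (1), $\Phi$ is compatible with enlarging $F$ and $A$, and enlarging $F$ is injective on $K_2^T(E)\otimes\Q$. Applying (1) to $[p]^*\Phi((pP))$ gives $p\,\Phi((pP))=p^2\sum_{R\in E[p]}\Phi((P+R))$, which is (2).
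\end{proof}

For $A=\langle P\rangle$ we have $S_{P,s}=-N^3\Phi((sP))$, by the computation in \cite[\S5.1]{BJLR}. Let $\hat A=\operatorname{Hom}(A,\Q/\Z)$.

\begin{lemma}\label{bern}
For $k=2,3$, the map sending $\beta$ to $\pi\mapsto\sum_P\beta(P)B_k(\pi(P))$ is a bijection from the functions of parity $(-1)^k$ on $A$ to those on $\hat A$.
\end{lemma}

\begin{proof}
By the Fourier series of $B_k$, the image of $\beta$ is a non-zero constant times $\sum_{m\ge1}m^{-k}\hat\beta(m\pi)$. If $\beta\ne0$, this is non-zero where $|\hat\beta|$ is maximal, because $\sum_{m\ge2}m^{-k}<1$. The two spaces have the same dimension.
\end{proof}

A \emph{type} is a character $\pi\in\hat A$ with cyclic kernel, taken up to sign. It is \emph{split} if its order is at least $3$, and \emph{marked} if moreover $|\ker\pi|\le2$. For $\beta\in\Q[A]^-$ put $b_\pi(\beta)=\sum_P\beta(P)B_3(\pi(P))$. For a split type $\pi$, Lemma~\ref{bern} gives a unique $\beta_\pi$ with $b_\pi(\beta_\pi)=1$ and $b_{\pi'}(\beta_\pi)=0$ for all $\pi'\ne\pm\pi$ in $\hat A$. We put $\xi_\pi=\Phi(\beta_\pi)$.

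\subsection{Integrality}
Let $v$ be a place of $F$ that is archimedean or has $|j|_v>1$. Identify $E(\bar F_v)$ with $\bar F_v^\times/q^\Z$, where $|q|\le e^{-\pi\sqrt3}$ in the archimedean case. Put $m_v=-\log|q|_v$. The \emph{type of $v$} is the restriction $\pi_v$ to $A$ of $u\mapsto\log|u|_v/\log|q|_v \bmod\Z$. Its kernel consists of roots of unity, so it is cyclic. For the other places put $m_v=0$.

If $v$ is finite, or if $v$ and $q$ are real, the identification is defined over $F_v$ up to a quadratic twist, and a non-trivial twist forces $\pi_v=-\pi_v$. So there is no twist when $\pi_v$ is split.

Let $\Sigma(E,A)$ be the set of split types that are not the type of any finite place.

\begin{prop}\label{span}
We have $\Phi(\beta)=\sum_\pi b_\pi(\beta)\xi_\pi$, the sum being over the split types. The integral elements of $\mathcal B(E,A)$ form the span of the $\xi_\pi$ with $\pi\in\Sigma(E,A)$.
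\end{prop}

\begin{proof}
A character with non-cyclic kernel kills some $E[p]\subset A$. So for the first claim it suffices to show that the functions $\pi\mapsto b_\pi(\delta_P)$ span the odd functions supported on $E[p]^\perp$. They vanish outside $E[p]^\perp$ by the distribution relation for $B_3$. On $E[p]^\perp$ they equal $B_3(p\pi(P))-p^3B_3(\pi(P))$. Now apply Lemma~\ref{bern} to $A/E[p]$, and note that the operator $\varphi(\pi)\mapsto\varphi(p\pi)-p^3\varphi(\pi)$ is invertible.

By the theorem of Schappacher and Scholl \cite{SS} (see also \cite[\S1]{GL}), an element $\alpha$ as in Lemma~\ref{Phi}(1) is integral if and only if $b_{\pi_v}(\beta)=0$ at every place $v$ of split multiplicative reduction. This condition is empty unless $\pi_v$ is split, and the second claim follows.
\end{proof}

\begin{lemma}\label{exact}
Let $A=\langle P\rangle$ have order $N=p$ or $2p$, with $p\ge5$ prime. If $F$ has a real place and $\Sigma(E,A)$ contains every split type, then all $\gcd(2,N)S_{P,s}$ lie in $\INTE$.
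\end{lemma}

\begin{proof}
The point $2P$, of order $p$, meets the identity component of every fibre of the minimal regular model. At a split multiplicative place this holds because $2\pi_v=0$. At any other place the group of rational components has order at most $4$.

By \cite[Corollary~3.2]{BJLR}, a summand of $S_{P,s}$ lies in $\INTE$ if $O$, $sP$ and $kP$ meet a single component of each fibre. If they meet at most two, its multiple by the number of roots of unity in $F$ does.
\end{proof}

\section{Linear independence of the elements}\label{indep}

Write $H$ for the absolute logarithmic height of $j(E)$. We normalise the regulator pairing and the Beilinson regulator as in \cite[\S2]{BJLR}.

\begin{prop}\label{runge}
Fix $d$ and the abstract group $A$. There is a constant $C$ such that the following hold whenever $[F:\Q]=d$ and $H>C$.
\begin{enumerate}
\item The set $\Sigma=\Sigma(E,A)$ has at most $d$ elements.
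\item Suppose $|\Sigma|=d$. Then $F$ is totally real, and $\sigma\mapsto\pi_\sigma$ is a bijection from its real places to $\Sigma$. Each $\pi_\sigma$ is marked, and $m_\sigma\ge H/C$. The Beilinson regulator of the $\xi_\pi$, $\pi\in\Sigma$, is non-zero and equals $(1+O(1/H))\prod_\sigma(m_\sigma/3)$.
\end{enumerate}
\end{prop}

\begin{proof}
Implied constants depend only on $d$ and $A$. Let $O\ne P\in A$. By the formulae in \cite[VI.3--VI.4]{Si}, the local N\'eron height of $P$ at $v$ is $\frac12m_vB_2(\pi_v(P))+O(1)$, and the error vanishes at the finite places prime to $N$. Put $L(\pi)=\sum[F_v:\Q_v]m_v$, summed over the places of type $\pi$. As $P$ has canonical height zero,
\[
\sum_{\pi\in\hat A/\pm1}L(\pi)B_2(\pi(P))=O(1)\quad(P\ne O),\qquad\sum_\pi L(\pi)=dH+O(1).
\]

Let $w(\pi)$ be the proportion of surjections $\varphi\colon E[N]\to\frac1N\Z/\Z$ that restrict to $\pm\pi$. We claim that $\sum_\pi w(\pi)B_2(\pi(P))=0$ if $P$ has order $n>1$. Restricting to $E[n]$ and using M\"obius inversion, we see that the sum is proportional to
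\[
\sum_{e\mid n}\mu(e)\frac ne\sum_{k\bmod n/e}B_2\Bigl(\frac{ek}n\Bigr)=B_2(0)\sum_{e\mid n}\mu(e)=0 .
\]
By Lemma~\ref{bern}, the solutions of these homogeneous equations form a line. Hence
\[
L(\pi)=w(\pi)\,dH+O(1).
\]
Moreover $w(\pi)>0$ for every type $\pi$. Indeed, since $\ker\pi$ is cyclic, $\pi$ extends to a character of $E[N]$ that is non-trivial on $E[p]$ for every $p\mid N$.

So for large $H$ every type is the type of some place, and for $\pi\in\Sigma$ that place is archimedean. This gives (1). If $|\Sigma|=d$, it also shows that $F$ is totally real, and gives the bijection and the bound for $m_\sigma$.

As $j$ is real and large at $\sigma$, the parameter $q$ is real. As $\pi_\sigma$ is split, complex conjugation acts on $\C^\times/q^\Z$ in the usual way. Hence $\ker\pi_\sigma\subset\{\pm1\}$, and the unit circle $\gamma_\sigma$ generates $H_1(E^\sigma(\C),\Z)^-$. Bloch's formula \cite[\S5.1]{BJLR} reads $\langle\gamma_\sigma,\Phi(\beta)\rangle=J_q(\beta)/m_\sigma$. Here, with $J(z)=\log|z|\log|1-z|$ and $|q|<|z|\le1$,
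\[
J_q(z)=\sum_{n\ge0}J(zq^n)-\sum_{n\ge1}J(z^{-1}q^n)+\frac{m_\sigma^2}3B_3\Bigl(\frac{\log|z|}{\log|q|}\Bigr).
\]
The two series are bounded, so
\begin{equation}\label{regasym}
\langle\gamma_\sigma,\Phi(\beta)\rangle=\frac{m_\sigma}3\,b_{\pi_\sigma}(\beta)+O_\beta(1).
\end{equation}
Thus the regulator matrix of the $\xi_\pi$ differs by $O(1)$ from the diagonal matrix with entries $\pm m_\sigma/3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sample}]
Let $m(X)$ be the quadratic polynomial in the theorem. The equation $m(w)=0$, with the given $f$ and $g$, is Sutherland's model \cite{Su} of $X_1(13)$, whose coordinates are $(-u,w)$. Different $a$ give different points, of degree at most $6$. So for $|a|\gg0$ we get an elliptic curve with a point of order $13$, and $H\to\infty$ by Northcott's theorem.

Both $u$ and $1-u$ are units, and
\begin{gather*}
m(0)=u(1-u),\qquad m(-1)=u(1-u)^2,\\
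u^2m(-1/u)=1-u,\qquad(1+u)^2m(-1/(1+u))=-u^3 .
\end{gather*}
Hence $w$, $1+w$, $1+uw$ and $1+w+uw$ are units, and so are $f$ and $g$. Thus $P$ has non-singular reduction on an integral Weierstra\ss{} equation at every prime, and therefore on a minimal one. So $\Sigma(E,\langle P\rangle)$ contains all six split types.

Proposition~\ref{runge} shows that $F$ is totally real of degree $6$ and that $\mathcal B(E,\langle P\rangle)$ has dimension $6$. This space is spanned by $S_{P,1},\dots,S_{P,6}$, which lie in $\INTE$ by Lemma~\ref{exact}. Finally, the cubic has discriminant $(a^2+a-3)^2-32$, so $\Q(u)$ is not Galois for $|a|\gg0$.
\end{proof}

\section{Families and functions on modular curves}\label{families}

A group with a marked type has the form $\Z/N$ or $\Z/N\times\Z/2$. From now on $A$ is such a group, of exponent $N\ge4$. Let $X$ be the compactified modular curve over $\Q$ classifying elliptic curves with an embedding of $A$. The group $\operatorname{Aut}(A)/\pm1$ acts faithfully on $X$. It contains the central subgroup $G=(\Z/N)^\times/\pm1$, whose elements we write as $[b]$.

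\subsection{Marked cusps}
Let $\pi$ be a marked type of order $n$, and choose $P_0\in A$ with $\pi(P_0)=1/n$. Put $q=t^n$ if $nP_0=O$, and $q=-t^n$ otherwise. Embed $A$ in the Tate curve $\mathbb G_m/q^\Z$ by sending $P_0$ to $t$, and the non-zero element of $\ker\pi$, if there is one, to $-1$.

This \emph{Tate family} is centred at a cusp $c\in X(\Q)$, which we call \emph{marked}, and $t$ is a local parameter at $c$. Other choices change $t$ at most by a sign. We write $\pi_c=\pi$ and $n_c=n$. A point over $\bar\Q_p$ has type $\pi_c$ exactly when it is the value of this family at some $t$ with $0<|t|<1$.

Let $V$ be the complex vector space of polar parts $\e=(\e(c)t^{-1})_c$ at the marked cusps. For a holomorphic differential $\omega$ on $X$, let $\omega(c)$ be the value of $\omega/dt$ at $c$. We call $\e$ \emph{admissible} if
\[
\sum_c\e(c)\,\omega(c)=0\qquad\text{for all }\omega.
\]
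By Serre duality, this means that $\e$ is the full polar part of a function on $X$.

\subsection{From functions to families}

\begin{prop}\label{exist}
Let $\e\ne0$ be admissible, with values in $\{0,\pm1\}$ and support $S$ of size $d$. There is a function $h\in\Q(X)$ with polar part $\e$ such that the following hold for all integers $a$ with $|a|\gg0$.
\begin{enumerate}
\item The fibre $h=a$ is a pair $(E,A)$ over a totally real field $F$ of degree $d$. The Galois closure of $F/\Q$ has the same group $\Gamma$ as that of $\Q(X)/\Q(h)$.
\item The set $\Sigma(E,A)$ consists of the $\pi_c$ with $c\in S$, and the real place of type $\pi_c$ has $m_\sigma=n_c\log|a|+o(1)$.
\item The $\xi_{\pi_c}$, $c\in S$, are integral, and their regulator is asymptotic to $\prod_{c\in S}(n_c/3)\cdot\log^d|a|$.
\end{enumerate}
\end{prop}

\begin{proof}
On the normalisation in $X$ of the projective $j$-line over $\Z$, the marked cusps extend to disjoint sections, and the completion along each is given by $\Z[[t]]$ (see \cite[VII.2]{DR}). Resolving the singularities, which lie away from these sections, gives a regular projective model $\XX$.

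Since $\XX$ has a section, $H^0(\XX_{\mathbb F_p},\OO)=\mathbb F_p$ for every $p$ \cite[Th\'eor\`eme~7.2.1]{Ra}. So $H^1(\XX,\OO)$ is torsion-free. Consider the exact sequence
\[
H^0(\XX,\OO(S))\longrightarrow\bigoplus_{c\in S}\Z\,t^{-1}\longrightarrow H^1(\XX,\OO).
\]
The image of $\e$ on the right is torsion by admissibility, hence zero. We obtain a function $h$ of degree $d$ whose expansion at each $c\in S$ lies in $\e(c)t^{-1}+\Z[[t]]$. For $t\in\bar\Q_p$ with $0<|t|<1$, this expansion has absolute value greater than $1$. So no finite place of a point with $h\in\Z$ has type $\pi_c$.

Next let $\tilde X\to\mathbb P^1$ be the Galois closure of $h$. The point $\infty$ splits completely in $X$, hence in $\tilde X$. For each point $\tilde c$ above $\infty$, choose a non-constant $g_{\tilde c}\in\Q(\tilde X)$ with no pole other than $\tilde c$, scaled to be integral over $\Z[h]$.

For $|a|\gg0$ the fibre of $\tilde X$ over $a$ has exactly one complex point near each $\tilde c$. If that fibre is reducible, one of its closed points has no conjugate near some $\tilde c$. The value of $g_{\tilde c}$ there is an algebraic integer of bounded degree with bounded conjugates, which leaves finitely many $a$. So for $|a|\gg0$ the fibre is irreducible, and this gives the degree and Galois group in (1).

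The complex point of $X$ with $h=a$ near $c\in S$ has $t\sim\e(c)/a$. This gives the formula for $m_\sigma$ and shows $H\to\infty$. The rest follows from Propositions~\ref{span} and~\ref{runge}.
\end{proof}

\subsection{From families to functions}
Call $\e\in V$ \emph{balanced} if it is rational and its non-zero values on any one $G$-orbit of cusps agree up to sign.

\begin{prop}\label{nec}
Suppose that the pairs $(E,A)$ over fields of degree $d$ with $|\Sigma(E,A)|\ge d$ have infinitely many $j$-invariants. Then there is a balanced admissible $\e$ with support of size $d$.
\end{prop}

\begin{proof}
Take a sequence of such points $x\in X(F)$ with $H\to\infty$. By Proposition~\ref{runge} we may assume that $\Sigma(E,A)$ corresponds to a fixed set $S$ of $d$ marked cusps. The divisor $D=\sum_\sigma\sigma(x)$ is defined over $\Q$. For each $c\in S$, one of its $d$ points lies in the Tate family at $c$, with $|t|\le e^{-H/(CN)}$. So the class of $D-S$ is a rational point of the Jacobian $J$, of height $O(H)$, at distance $O(e^{-H/(CN)})$ from $0$ in $J(\R)$.

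The approximation theorem for Abelian varieties \cite[\S7.3]{Se} says that if distinct points $z_i\in J(\Q)$ tend to $0$, then $-\log\operatorname{dist}(z_i,0)$ is $o$ of the height of $z_i$. Therefore $D-S$ is principal for some $x$, say $D-S=(h)$ with $h\in\Q(X)$. The polar part $\e$ of $h$ is admissible with support $S$. We show that it is balanced.

Fix $c\in S$, and put $n=n_c$ and $t=e^{2\pi iz}$. The Tate family at $c$ is $\C/(\Z+(nz+\kappa)\Z)$ with $\kappa\in\{0,\frac12\}$, and $A$ is generated by $z$ and possibly $\frac12$. Let $\gamma=\left(\begin{smallmatrix}b&*\\c'&d'\end{smallmatrix}\right)\in\Gamma_0(4n)$. Multiplication by $c'z+d'$ identifies the curve at $\gamma z$ with the curve at $z$, sending $\gamma z$ to $bz$ and $\frac12$ to $\frac12$. So the expansion $h(t)\in\Q((t))$ is a modular function for $\Gamma_1(4n)$, and $\gamma$ transforms it into the expansion of $h$ at $[b]c$.

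Clearing poles with a polynomial in $j(z)$ and a power of $\Delta(z)$, write $h(t)=f_1/f_2$. Here $f_1,f_2\in\Z[[t]]$ are modular forms, for $\Gamma_1(4n)$ and $\mathrm{SL}_2(\Z)$ respectively. Since $\pi_c\in\Sigma(E,A)$, the function $h(t)$ has no zero or pole with $t\in\bar\Q_p$ and $0<|t|<1$. By Weierstra\ss{} preparation, $t\,h(t)$ is a power of $p$ times a unit of $\Z_p[[t]]$. This holds for all $p$, so
\[
\e(c)=\pm\operatorname{cont}(f_1)/\operatorname{cont}(f_2),
\]
where $\operatorname{cont}$ is the greatest common divisor of the coefficients.

If $[b]c\in S$, the same formula holds for $\e([b]c)$ with $f_1|\gamma$ in place of $f_1$. Diamond operators preserve the lattice of forms with integral expansion \cite[\S\S12.3--12.4]{DI}, hence preserve the content. So $\e([b]c)=\pm\e(c)$.
\end{proof}

\section{Admissible polar parts}\label{polar}

In this section $N\ge11$. Write $A=\langle P\rangle$ or $A=\langle P\rangle\times\langle Q\rangle$, with $P$ of order $N$ and $Q$ of order $2$. Let $c_0$ be the cusp with $q=t^N$, $P=t$ and $Q=-1$.

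Putting $t=e^{2\pi iz}$ identifies $X(\C)$ with the modular curve of $\Gamma_1(N)$, respectively $\Gamma_1(N)\cap\Gamma_0(2N)$. The holomorphic differentials become $\bigoplus_\chi S_2(N,\chi)$, respectively $\bigoplus_\chi S_2(2N,\chi)$, with $\chi$ running through the characters of $G$. We have $\omega(c_0)=a_1(\omega)$.

The admissible polar parts form a subrepresentation of $V$ under $\operatorname{Aut}(A)$. Let $V_\chi$ be the $G$-isotypic component that pairs with the forms of character $\chi$. We call $\chi$ \emph{admissible} if $V_\chi$ contains a non-zero admissible vector. This notion is invariant under Galois conjugation.

On the $G$-orbit of a cusp $c_i$ we use the parameters transported from $c_i$, and view $\e$ as a function $\e_i(b)=\e([b]c_i)$ on $G$. If $\e$ is admissible, each $\e_i$ is a linear combination of admissible characters.

\subsection{Reduction to cusp forms}
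A newform occurring in a space of level $L$ is \emph{$2$-new} if $L$ is an odd multiple of its level. If $N$ is even and $\chi$ is defined modulo $N/2$, the $2$-new part of $S_2(2N,\chi)$ has dimension
\[
\nu(\chi)=\dim S_2(2N,\chi)-2\dim S_2(N,\chi)+\dim S_2(N/2,\chi).
\]

\begin{lemma}\label{cases}
If $\chi$ is admissible, one of the following holds.
\begin{enumerate}
\item[(i)] $S_2(N,\chi)=0$.
\item[(ii)] $A$ is cyclic, $N\equiv2\bmod4$, $S_2(N/2,\chi)=0$, and $U_2$ is a scalar on $S_2(N,\chi)$.
\item[(iii)] $A$ is cyclic, $4\mid N$, $\chi$ is not defined modulo $N/2$, and $U_2$ is a scalar on $S_2(N,\chi)$.
\item[(iv)] $A$ is not cyclic, $\chi$ is defined modulo $N/2$, and $\nu(\chi)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume $S_2(N,\chi)\ne0$. This space then contains a form with $\omega(c_0)=1$.

\smallskip\noindent$\bullet$ \emph{$A$ cyclic.}
If $N$ is odd, the marked cusps form one orbit, so $V_\chi$ is a line and is not admissible. For $N$ even there is a second orbit, that of the cusp $c_1$ with $q=-t^{N/2}$ and $P=t$. If $4\mid N$, then $[1+N/2]$ fixes $c_1$ and negates $t$. So if $\chi$ is also defined modulo $N/2$, then $V_\chi$ is again a line supported on $Gc_0$, and is not admissible.

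In the remaining cases $\dim V_\chi=2$, and admissibility of $\chi$ means that the vectors $(\omega(c_0),\omega(c_1))$, for $\omega\in S_2(N,\chi)$, are all proportional.

Let $N\equiv2\bmod4$. The map $X\to X_1(N/2)$ given by $(E,P)\mapsto(E,2P)$ is ramified at $c_0$, and is unramified at $c_1$, which it sends to a marked cusp. The pullback of a newform in $S_2(N/2,\chi)$ would therefore give a vector $(0,*)$ with $*\ne0$. So $S_2(N/2,\chi)=0$.

In both remaining cases, then, every newform $f$ in $S_2(N,\chi)$ is $2$-new. The quotients of the Tate family at $c_0$ by the subgroups $\langle-1\rangle$ and $\langle-t^{N/2}\rangle$ are the family at $c_0$ with parameter $t^2$ and the family at $c_1$ with parameter $t$. The correspondence formed by these two quotients is the transpose of $U_2$. Hence $\omega(c_1)=(U_2^*\omega)(c_0)$, where $U_2^*$ is the Petersson adjoint. As $U_2$ acts by $a_2(f)$ on each of the mutually orthogonal spaces attached to the newforms $f$, we get
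\begin{equation}\label{c1}
(f(c_0),f(c_1))=(1,\overline{a_2(f)}).
\end{equation}
So all $a_2(f)$ are equal, and (ii) or (iii) holds.

\smallskip\noindent$\bullet$ \emph{$A$ not cyclic.}
Consider the involutions
\[
\iota(P,Q)=(P,Q+\tfrac N2P),\qquad\tau(P,Q)=(P+Q,Q).
\]
The $\iota$-invariants of $S_2(2N,\chi)$ form $S_2(N,\chi)$. A $2$-new form is orthogonal to them, so $\iota$ negates it. The involution $\tau$ fixes $c_0$ and negates $t$.

If $4\mid N$, there are two orbits of marked cusps, swapped by $\iota$. So $V_\chi$ is the sum of two eigenlines $V^\pm$ for $\iota$. The line $V^+$ is not admissible, as $S_2(N,\chi)\ne0$. We have $\tau\iota\tau=[1+N/2]\iota$, so $\tau$ swaps $V^+$ and $V^-$ unless $\chi$ is defined modulo $N/2$. A $2$-new newform pairs non-trivially with $V^-$. So admissibility of $V^-$ implies (iv).

If $N\equiv2\bmod4$, then $\iota$ and $\tau$ generate $\mathfrak S_3$. There are three orbits, those of $c_i=\rho^ic_0$ with $\rho\in\mathfrak S_3$ of order $3$. Thus $V_\chi=\mathrm{sgn}\oplus\mathrm{std}$, where $\mathrm{sgn}$ is the $\rho$-invariant line and $\mathrm{std}$ is irreducible of dimension $2$.

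A form in $S_2(N,\chi)$ with $\omega(c_0)=1$ is fixed by $\iota$. It pairs trivially with $\mathrm{sgn}$, hence non-trivially with $\mathrm{std}$. The $\tau$-invariant forms are the $f(2z)$ with $f\in S_2(N,\chi)$, so the $\mathrm{sgn}$-isotypic part of $S_2(2N,\chi)$ is exactly its $2$-new part. If $S_2(N,\chi)=0$, this is the whole space. For every $\chi$ we obtain
\begin{equation}\label{S3}
\mathrm{std}\text{ is admissible}\iff S_2(N,\chi)=0,\qquad
\mathrm{sgn}\text{ is admissible}\iff\nu(\chi)=0 .
\end{equation}
This gives (iv).
\end{proof}

\subsection{The four cases}
The formula of Cohen and Oesterl\'e \cite{CO} is
\[
\dim S_2(N,\chi)=\frac{\psi(N)}{12}-\frac{\lambda(N,\chi)}2-\frac{e_2(N,\chi)}4-\frac{e_3(N,\chi)}3+\delta_\chi .
\]
Here $\psi(N)=N\prod_{p\mid N}(1+1/p)$, and $\delta_\chi$ is $1$ for $\chi=1$ and $0$ otherwise. The numbers $e_2$ and $e_3$ are the sums of $\chi$ over the roots modulo $N$ of $x^2+1$ and of $x^2+x+1$.

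The number $\lambda(N,\chi)$ is a product over the $p^r\,\|\,N$. If $p^s$ exactly divides the conductor of $\chi$, the factor is $2p^{r-s}$ when $2s>r$. Otherwise it is $p^k+p^{k-1}$ for $r=2k$, and $2p^k$ for $r=2k+1$. Put $\lambda(N)=\lambda(N,1)$, so that $\lambda(N,\chi)\le\lambda(N)$.

For $N$ even, the Eichler--Selberg trace formula \cite[Theorem~3]{Po} gives
\begin{equation}\label{trace}
\operatorname{Tr}(U_2\mid S_2(N,\chi))=2\delta_\chi-\sum_{x^2-x+2\equiv0\ (N)}\chi(x)-\prod_{p\mid N,\ p\ne2}(1+\chi_p(2)),
\end{equation}
where $\chi_p$ is the $p$-part of $\chi$. The eigenvalues of $U_2$ have absolute value $1$ in case (ii) and $\sqrt2$ in case (iii) \cite[Theorem~3]{Li}.

\smallskip\noindent\emph{Case \textup{(i)}.}
The dimension formula gives $\dim S_2(N,\chi)\ge g(X_0(N))-1$. So $X_0(N)$ has genus at most $1$, that is, $N\le21$ or $N\in\{24,25,27,32,36,49\}$. Evaluating the formula, we find $S_2(N,\chi)=0$ exactly for the following orders of $\chi$.
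\[
\begin{array}{c|cccccccc}
N&11&12,16,25&13&14,19,27&15,17&18&20,21,32&24\\\hline
\text{order}&5&1,2&1,2,3&3&2,4&1&2&2\ (\text{conductor }12)
\end{array}
\]

\smallskip\noindent\emph{Case \textup{(ii)}.}
Let $N\ge22$, so that $(N/2,\chi)$ is in the table above. Apart from $N=22$ and $30$, the formulae give the following. In each case $x^2-x+2$ has no root modulo~$N$.
\[
\begin{array}{c|ccccccc}
N&26,50&26&34&34&38,54&42\\
\text{order of }\chi&1,2&3&2&4&3&2\\\hline
\dim S_2(N,\chi)&2&1&2&2&3&4\\
|\operatorname{Tr}U_2|&0&1&2&0&1&0
\end{array}
\]
If $U_2$ is a scalar, the last two rows agree. This leaves $N=22$, $N=30$, $N=26$ with $\chi$ cubic, and $N=34$ with $\chi$ quadratic.

\smallskip\noindent\emph{Case \textup{(iii)}.}
Assume $S_2(N,\chi)\ne0$, and write $N=2^rM$ with $M$ odd. Then $\dim S_2(N,\chi)\ge2^{r-3}\psi(M)-\lambda(M)$, while \eqref{trace} gives $|\operatorname{Tr}U_2|\le2\lambda(M)$. Hence
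\[
2^{r-3}\psi(M)/\lambda(M)\le1+\sqrt2 .
\]
The multiplicative function $\psi/\lambda$ equals $p^k$ at $p^{2k}$ and $p^k(p+1)/2$ at $p^{2k+1}$. So $N\le24$, or $N=28$, or $N=36$. In the last two cases the trace would be an element of $\Z[\zeta_3]$ of norm $2(\dim S_2(N,\chi))^2$. This is impossible because $2$ is inert. So $N\le24$.

\smallskip\noindent\emph{Case \textup{(iv)}.}
Write $2N=2^rM$ with $M$ odd. Then
\[
\nu(\chi)=\begin{cases}
\psi(M)/12+e_2(M,\chi)/4-e_3(M,\chi)/3&\text{if }r=2,\\
\psi(M)/4-e_2(M,\chi)/4&\text{if }r=3,\\
2^{r-5}\psi(M)-\theta\lambda(M,\chi)/2&\text{if }r\ge4.
\end{cases}
\]
Here $\theta$ is the second difference in $r$ of the factor of $\lambda$ at $2$. It equals $2^{r-s-1}$ if $2s>r$, it equals $2^{r/2-2}$ if $r>2s$ is even, and it is $0$ otherwise. So $\theta\le2^{r-4}$, with strict inequality for $r\ge6$. For odd $M>1$ we have $\psi(M)>\lambda(M)\ge|e_2(M,\chi)|$. So $r\ge3$ leaves only $N=16$.

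If $r=2$ and $M$ has $k$ prime factors, then $\nu(\chi)=0$ requires $\psi(M)\le7\cdot2^k$, hence $M\le15$. For $M=9,11,15$ we have $e_2=e_3=0$. What remains is $N=14$ with $\chi=1$, and $N=26$ with $\chi$ quadratic. In both cases $\nu(\chi)$ does vanish.

\subsection{The possible supports}

\begin{prop}\label{list}
Suppose that $X$ has more than six marked cusps, or that $A=\Z/11$. If $\e\ne0$ is balanced and admissible, with support of size $d$, then $A$ and $d$ are as in Table~\ref{tab}.
\end{prop}

\begin{table}[ht]
\begin{tabular}{llll}
\hline
$A$&sizes of the orbits&possible orders of $\chi$&$d$\\\hline
$\Z/11$&$5$&$5$&$2,4$\\
$\Z/17$&$8$&$2,4$&even\\
$\Z/19,\ \Z/27$&$9$&$3$&$6$\\
$\Z/22$&$5+5$&$5$&$2,4,6,8$\\
$\Z/25$&$10$&$1,2$&$5,10$\\
$\Z/26$&$6+6$&$3$&$4,8$\\
$\Z/30$&$4+4$&$2,4$&even\\
$\Z/32$&$8+4$&$2$&$8$\\
$\Z/34$&$8+8$&$2$&$8,16$\\
$\Z/14\times\Z/2$&$3+3+3$&$1,3$&not $7$\\
$\Z/16\times\Z/2$&$4+4$&$1,2$&even\\
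$\Z/18\times\Z/2$&$3+3+3$&$1$&$3,6,9$\\
$\Z/20\times\Z/2,\ \Z/24\times\Z/2$&$4+4$&$2$&$4,8$\\
$\Z/26\times\Z/2$&$6+6+6$&$2$&$18$\\
$\Z/32\times\Z/2$&$8+8$&$2$&$8,16$\\\hline
\end{tabular}
\medskip
\caption{Necessary conditions on a balanced admissible polar part.}\label{tab}
\end{table}

\begin{proof}
For cyclic $A$ the number of marked cusps is $\phi(N)/2$, $\phi(N)$ or $3\phi(N)/4$, according as $N$ is odd, $2\bmod4$ or $0\bmod4$. For non-cyclic $A$ it is $3\phi(N)/2$ or $\phi(N)$, according as $N$ is $2$ or $0\bmod4$. So $N\ge11$, and the first three columns follow from Lemma~\ref{cases} and the four cases above. Wherever the third column reads $2$, at most one character is admissible.

The last column comes from three rules.
\begin{itemize}
\item If the trivial character is not admissible, each $\e_i$ has sum zero. Being balanced, it then has support of even size.
\item If all admissible characters are trivial on a subgroup, each $\e_i$ factors through the quotient, and the first rule applies there.
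\item If just one character is admissible, each $\e_i$ vanishes everywhere or nowhere.
\end{itemize}
Three rows need more. For $\Z/32$, the quadratic character is defined modulo $16$, so $\e_1=0$. For $\Z/26\times\Z/2$, \eqref{S3} gives $\e_0=\e_1=\e_2$.

For $\Z/14\times\Z/2$, \eqref{S3} shows that the admissible parts are $\mathrm{sgn}$ for $\chi=1$, and $\mathrm{std}$ for $\chi$ cubic. In other words,
\begin{equation}\label{magic}
\e\text{ is admissible}\iff\text{all row and column sums of the matrix }(\e_i(b))\text{ agree}.
\end{equation}
Suppose $d=7$. Some row has three non-zero entries, so the common sum is non-zero, and we scale it to $1$. Up to order, each row is then $(1,0,0)$, $(\frac12,\frac12,0)$, $(1,1,-1)$ or $(\frac13,\frac13,\frac13)$.

If the rows have supports of sizes $3,2,2$, the two short rows already sum to $1$ in some column. The long row then vanishes there, which is absurd. If the sizes are $3,3,1$, the two long rows sum to a permutation of $(0,1,1)$, which no two long rows in our list do.
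\end{proof}

\section{End of the proofs of Theorems~\ref{thmN} and~\ref{thmd}}\label{end}

\subsection{The families}
For $N=4,5,6,7,8,10$ the curve $X_1(N)$ has genus $0$ and every split type is marked. So Proposition~\ref{exist} applies to $\e=1$, with $d=\lfloor\frac{N-1}2\rfloor$. The new families come from the following polar parts. In (a), (c) and (e), $\chi$ is the quadratic character of $G$.
\begin{enumerate}
\item[(a)] $A=\Z/13$, $\Z/17$ or $\Z/25$, with $\e_0=\chi$. This is admissible because $S_2(N,\chi)=0$. Here $d=6$, $8$ or $10$.
\item[(b)] $A=\Z/14$, with $\e_0=\e_1=1$. The curve $X$ has genus $1$, and its newform has trivial character and $a_2=-1$ by \eqref{trace}. So $\e$ is admissible by \eqref{c1}. Here $d=6$.
\item[(c)] $A=\Z/34$, with $\e_0=\e_1=\chi$. The space $S_2(34,\chi)$ is spanned by two newforms with $|a_2|=1$, and \eqref{trace} gives trace $-2$. So both have $a_2=-1$, and $\e$ is admissible by \eqref{c1}. Here $d=16$.
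\item[(d)] $A=\Z/14\times\Z/2$, with
\[
(\e_i(b))=\begin{pmatrix}0&1&0\\1&-1&1\\0&1&0\end{pmatrix}\quad\text{or}\quad\begin{pmatrix}-1&1&1\\1&-1&1\\1&1&-1\end{pmatrix}.
\]
These are admissible by \eqref{magic}. Here $d=5$ or $9$.
\item[(e)] $A=\Z/26\times\Z/2$, with $\e_0=\e_1=\e_2=\chi$. This is admissible by \eqref{S3}, since $\nu(\chi)=0$. Here $d=18$.
\end{enumerate}

\begin{lemma}\label{nonab}
In \textup{(a)--(e)} the group $\Gamma$ of Proposition~\ref{exist} is non-Abelian.
\end{lemma}

\begin{proof}
In (e), the kernel of $\mathrm{sgn}\cdot\chi$ in $\mathfrak S_3\times G$ preserves $\e$. It therefore changes $h$ only by additive constants, and being finite it fixes $h$. Its order is $18=\deg h$, so it equals $\Gamma$. It is isomorphic to $\mathfrak S_3\times\Z/3$.

In the other cases suppose that $\Gamma$ is Abelian. Then $h$ is a Galois covering over $\Q$, and $\Gamma\subset\operatorname{Aut}_\Q(X)$ permutes the poles simply transitively.

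In (b), $\Gamma$ is cyclic of order $6$. A generator is not a translation, since the quotient has genus $0$. Being defined over $\Q$, it has the form $x\mapsto x_0-x$. So it has order $2$, a contradiction.

In (d), an element of $\Gamma$ carries the parameter at one pole to plus or minus that at another, to first order. The group $\mathfrak S_3\times G$ is transitive on the $18$ pairs $(c,\pm t)$. As $X$ has genus $4$, an automorphism that fixes a point with derivative $1$ is trivial. So $\Gamma\subset\mathfrak S_3\times G$. This group has no subgroup of order $5$. Its only subgroup of order $9$ is $\langle\rho\rangle\times G$, which preserves only constant matrices. This is a contradiction.

In (a) and (c) we argue as in \cite{BGGP}. Choose $b$ with $\chi(b)=-1$, and $\gamma\in\Gamma$ with $\gamma c_0=[b]c_0$. Then $\eta=[b]^{-1}\gamma$ fixes $c_0$ and negates $\e$, so $\eta^*t=-t+et^2+\cdots$ for some $e$.

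By \cite[\S4]{Ri}, the factors of $J_1(N)$ attached to newforms are simple over $\Q$, with endomorphism algebra the Hecke field. Those attached to non-conjugate newforms are not isogenous over $\Q$. So each newform $f$ of level $N$ is an eigenvector of $\eta$. Now
\[
\eta^*\bigl((1+a_2t+\cdots)\,dt\bigr)=-\bigl(1-(a_2+2e)t+\cdots\bigr)\,dt .
\]
Hence the eigenvalue is $-1$, and $a_2(f)=-e$ for every $f$.

For $N=34$ this is false. The forms with quadratic character have $a_2=-1$, whereas for a quartic character the space is new, of dimension $2$, and $U_2$ has trace $0$.

For $N=13,17,25$ all forms are new, so $\eta$ is a hyperelliptic involution fixing $c_0$. By semicontinuity, the good reduction of $X$ at $2$ has a non-constant function with polar divisor at most $2c_0$. It therefore has at most $1+2+2=5$ points over $\mathbb F_2$. But the $\phi(N)/2\ge6$ marked cusps have distinct reductions.
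\end{proof}

\subsection{Proof of Theorem~\ref{thmN}}
For the listed $N$, the polar parts above are supported on all $d$ split types. By Propositions~\ref{exist} and~\ref{span} all $S_{P,s}$ are integral, and there are infinitely many $j$-invariants because $H\to\infty$.

For $N=13,14,17,34$, Lemma~\ref{exact} gives the precise integrality statement, and Lemma~\ref{nonab} shows that the fields are non-Abelian. The split types are given by $\pi(P)=k/N$ for $1\le k\le d$, and have order $N/\gcd(N,k)$. The limit follows from \eqref{regasym}, Proposition~\ref{exist}(2) and $S_{P,s}=-N^3\Phi((sP))$. It is non-zero by Lemma~\ref{bern}.

Conversely, suppose there are infinitely many $j$-invariants. Integrality of $S_{P,1}$ gives $B_3(\pi_v(P))=0$ at every split multiplicative place, so $\Sigma(E,\langle P\rangle)$ contains all $d$ split types. By Proposition~\ref{runge} they are all marked. Thus $N$ is not a product of two integers that are both at least $3$, which means that $N$ is $8$, a prime, or twice a prime.

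By Proposition~\ref{nec} there is a balanced admissible $\e$ that vanishes at no marked cusp. If $N=11$ or $N\ge17$, Table~\ref{tab} allows this only for $N=17$ and $34$. The other values of $N$ are those in the theorem.\qed

\subsection{Proof of Theorem~\ref{thmd}}
The degrees $1$ and $2$ come from $N=4$ and $5$. Degrees $3$ and $4$ are in \cite[\S4.4]{BJLR}. The degrees $5,6,8,9,10,16,18$ come from (a)--(e), by Proposition~\ref{exist} and Lemma~\ref{nonab}.

Conversely, let $d\ge7$ and suppose there are infinitely many $j$-invariants. By Merel's theorem \cite{Me}, the order of $E(F)_{\mathrm{tors}}$ is bounded in terms of $d$, so we may fix the group $A=E(F)_{\mathrm{tors}}$. Proposition~\ref{span} gives $|\Sigma(E,A)|\ge d$, and Proposition~\ref{runge} shows that $A$ has at least seven marked types. By Propositions~\ref{nec} and~\ref{list}, $d$ occurs in Table~\ref{tab}. Hence $d\in\{8,9,10,16,18\}$.\qed

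\begin{thebibliography}{99}
\bibitem{BGGP} M. Baker, E. Gonz\'alez-Jim\'enez, J. Gonz\'alez and B. Poonen, \emph{Finiteness results for modular curves of genus at least 2}, Amer. J. Math. 127 (2005).
\bibitem{Be85} A. Beilinson, \emph{Higher regulators and values of $L$-functions}, J. Soviet Math. 30 (1985).
\bibitem{Be86} A. Beilinson, \emph{Higher regulators of modular curves}, Contemp. Math. 55 (1986).
\bibitem{BP} Yu. Bilu and P. Parent, \emph{Runge's method and modular curves}, Int. Math. Res. Not. (2011).
\bibitem{Bl} S. Bloch, \emph{Higher regulators, algebraic $K$-theory, and zeta functions of elliptic curves}, CRM Monograph Series 11, 2000.
\bibitem{Br} F. Brunault, \emph{Non-critical equivariant $L$-values of modular abelian varieties}, Int. J. Number Theory 14 (2018).
\bibitem{BJLR} F. Brunault, R. de Jeu, H. Liu and F. Rodriguez Villegas, \emph{$K_2$ of families of elliptic curves over non-Abelian cubic and quartic fields}, arXiv:2401.04510.
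\bibitem{CO} H. Cohen and J. Oesterl\'e, \emph{Dimensions des espaces de formes modulaires}, Lecture Notes in Math. 627 (1977).
\bibitem{DR} P. Deligne and M. Rapoport, \emph{Les sch\'emas de modules de courbes elliptiques}, Lecture Notes in Math. 349 (1973).
\bibitem{De} C. Deninger, \emph{Higher regulators and Hecke $L$-series of imaginary quadratic fields I}, Invent. Math. 96 (1989).
\bibitem{DI} F. Diamond and J. Im, \emph{Modular forms and modular curves}, CMS Conf. Proc. 17 (1995).
\bibitem{GL} A. Goncharov and A. Levin, \emph{Zagier's conjecture on $L(E,2)$}, Invent. Math. 132 (1998).
\bibitem{GHLL} A. Graham, A. Horawa, P. Lack and Z. Luo, \emph{Classes in $K_2$ of universal elliptic curves}, arXiv:2612.27556.
\bibitem{Le} O. Lecacheux, \emph{Unit\'es d'une famille de corps cycliques r\'eels de degr\'e 6 li\'es \`a la courbe modulaire $X_1(13)$}, J. Number Theory 31 (1989).
\bibitem{Li} W.-C. W. Li, \emph{Newforms and functional equations}, Math. Ann. 212 (1975).
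\bibitem{LJ} H. Liu and R. de Jeu, \emph{On $K_2$ of certain families of curves}, Int. Math. Res. Not. (2015).
\bibitem{Lo} D. Lorenzini, \emph{Torsion and exceptional units}, Acta Arith. 217 (2025).
\bibitem{Me} L. Merel, \emph{Bornes pour la torsion des courbes elliptiques sur les corps de nombres}, Invent. Math. 124 (1996).
\bibitem{Po} A. Popa, \emph{On the trace formula for Hecke operators on congruence subgroups, II}, Res. Math. Sci. 5 (2018); arXiv:1706.02691.
\bibitem{Ra} M. Raynaud, \emph{Sp\'ecialisation du foncteur de Picard}, Publ. Math. IH\'ES 38 (1970).
\bibitem{Ri} K. Ribet, \emph{Twists of modular forms and endomorphisms of abelian varieties}, Math. Ann. 253 (1980).
\bibitem{SS} N. Schappacher and A. Scholl, \emph{The boundary of the Eisenstein symbol}, Math. Ann. 290 (1991).
\bibitem{Se} J.-P. Serre, \emph{Lectures on the Mordell--Weil theorem}, Vieweg, 1989.
\bibitem{Si} J. Silverman, \emph{Advanced topics in the arithmetic of elliptic curves}, Springer, 1994.
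\bibitem{Su} A. Sutherland, \emph{Constructing elliptic curves over finite fields with prescribed torsion}, Math. Comp. 81 (2012).
\end{thebibliography}

\end{document}
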